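\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbb I}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Large induced subgraphs with degrees of prescribed residues\\ in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every prime $q$ and all large $n$, every graph on $n$ vertices has an induced subgraph on at least $\exp((\log n)^c)$ vertices in which all degrees are divisible by $q$. Here $c>0$ is an absolute constant. For odd $q$ this replaces the logarithmic bound given by Ramsey's theorem. A bound of the same form holds for degrees congruent to $1\pmod q$ in every graph without isolated vertices, and for every residue in every graph with no independent set of that size.
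\end{abstract}

\section{Introduction}

By a theorem of Gallai (see \cite[Ex.~5.17]{Lov}), the vertices of any graph can be split into two sets that induce subgraphs with all degrees even. In particular, half of the vertices can always be kept in such a subgraph. To discuss other moduli, let $f(G,r,q)$ be the largest order of an induced subgraph of $G$ whose degrees are all congruent to $r\pmod q$.

For $q=2$ the order of magnitude is known. If $G$ has $n$ vertices then $f(G,0,2)\ge n/2$, and Ferber and Krivelevich \cite{FK} proved that $f(G,1,2)=\Omega(n)$ when $G$ has no isolated vertices (see \cite{Zeng} for a much better constant). For $q\ge3$, questions of this kind go back to Caro, Krasikov and Roditty \cite{CKR} and to Scott \cite{Scott}, and linear bounds are known for special graphs. Scott \cite{Scott} treated $r=1$ in bipartite graphs, and Hunter \cite{Hunter} found the right dependence on $q$ there. Ferber, Hardiman and Krivelevich \cite{FHK} singled out the problem of a linear bound under suitable necessary conditions, and solved it for the random graph $G_{n,1/2}$; see also \cite{BPST}.

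For an arbitrary graph, Ramsey's theorem gives $f(G,0,q)=\Omega(\log n)$, and we know of no published bound of larger order for any $q\ge3$. We prove a bound that exceeds every power of $\log n$, for all prime moduli.

\begin{theorem}\label{thm:main}
Let $q$ be a prime and let $n$ be sufficiently large. Every graph $G$ on $n$ vertices satisfies
\[f(G,0,q)\ge \exp\big((\log n)^{10^{-4}}\big).\]
If $G$ has no isolated vertices, then also $f(G,1,q)\ge\exp\big((\log n)^{10^{-9}}\big)$.
\end{theorem}

Other residues need a further assumption: a forest, for example, has no nonempty subgraph with all degrees $2\pmod 3$. It is enough to exclude large independent sets.

\begin{theorem}\label{thm:all}
Let $q$ be a prime and let $n$ be sufficiently large. If a graph $G$ on $n$ vertices has no independent set of size at least $m_0=\exp\big((\log n)^{10^{-4}}\big)$, then $f(G,r,q)\ge m_0$ for every $r$.
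\end{theorem}

We have not optimized the exponents. The linear bound remains open, and our proof does not cover composite moduli.

Both theorems follow from the next one, which needs no assumption on $G$. Throughout the paper we put
\[\ell=\log n,\qquad w=\ell^{1/2000},\qquad m=\lceil\exp(w^{2/5})\rceil,\qquad \kappa=m^4.\]
Thus $\ell=m^{o(1)}$ and $\kappa=e^{o(w)}$. Given $r$, call a set $S$ of at least $m$ vertices \emph{acceptable} if either all degrees in $G[S]$ are $r\pmod q$, or all degrees in $G[S]$ are congruent to each other and $q$ divides $|S|$.

\begin{theorem}\label{thm:core}
Let $q$ be an odd prime, let $r$ be an integer and let $n$ be sufficiently large. Then every graph on $n$ vertices has an acceptable set.
\end{theorem}

As in \cite{FHK}, we detect the degree conditions with characters and use a second moment computation. Since the edges are no longer random, all randomness must come from the choice of vertices. Consider the sum of $s$ random rows of the adjacency matrix, restricted to many more than $s$ columns. If this sum is ever nearly uniform, a Fourier computation produces an acceptable set. Otherwise, an entropy argument shows that sums of rows carry little information even on very large sets of columns. This is done in Section~\ref{sec:sums}. It yields large families of tuples whose members look the same from almost every vertex, so that they can be exchanged without affecting the rest of a subgraph. In Section~\ref{sec:large} we build an acceptable set from many such families. An auxiliary random set lets us meet all but one of the degree conditions in each tuple, and we meet the last one by using several members of the same family.

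\paragraph{Notation}
From now on $q$ is a fixed odd prime, $\F=\F_q$ and $e_q(x)=e^{2\pi ix/q}$. Logarithms are natural. Implicit constants, and the small positive constant $c$, which may change from line to line, depend only on $q$. We omit rounding where it is harmless.

Let $A$ be the adjacency matrix of $G=(V,E)$ over $\F$, and let $\ip xy=x^{\mathsf T}Ay$. The size of the support of a vector $x$ is $|x|$. For a tuple $T=(v_1,\dots,v_k)$ of vertices and $y\in\F^k$, put $y_T=\sum_i y_i\mathbf e_{v_i}\in\F^V$ and $\one_T=\sum_i\mathbf e_{v_i}$. We use $\one_S$ for sets as well. For a set or sequence $P$ of vertices, $A_Px\in\F^P$ is the restriction of $Ax$ to $P$, and we identify $\xi\in\F^P$ with $\xi_P\in\F^V$. For a distribution $\nu$ on $V$ and $x\in\F^V$, let $\hat\nu(x)=\E_{v\sim\nu}\,e_q((Ax)(v))$. Finally, $H$ denotes Shannon entropy and $\ind$ denotes the indicator of an event.

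\section{Auxiliary results}

\subsection{Standard tools}

Besides Chernoff's bounds, the minimax theorem and the basic entropy inequalities, we use the following results.
\begin{enumerate}[(T1)]
\item (Olson \cite{Olson}) Any $(q-1)d+1$ vectors in $\F^d$ have a nonempty subfamily with sum zero.
\item (Edmonds \cite{Edmonds}) If a multiset of vectors in a space $\HH$ does not contain $\Lambda$ disjoint bases of $\HH$, then some of them span a proper subspace $\HH'$ outside which lie fewer than $\Lambda(\dim\HH-\dim\HH')$ of the vectors.
\item (Marton \cite{Marton}) A distribution on $s$-tuples with relative entropy $D$ from a product distribution can be coupled with it so that the expected Hamming distance is at most $\sqrt{sD}$.
\item (Kaimanovich and Vershik \cite{KV}) Independent random elements $B,U,U'$ of a finite abelian group satisfy $H(B+U+U')-H(B+U')\le H(B+U)-H(B)$.
\item (Frankston, Kahn, Narayanan and Park \cite{FKNP}, building on \cite{ALWZ}) Consider a family of subsets of $\Omega$ of size at most $\kappa$, such that each $D\subseteq\Omega$ lies in at most a $p^{|D|}$ proportion of the members. For an absolute constant $K$, a random subset of $\Omega$ of size $Kp|\Omega|\log\kappa$ contains a member with probability tending to $1$ as $\kappa\to\infty$.
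\item (Local lemma, see \cite{AS}) Suppose that for each event in a finite family, the probabilities of that event and of its neighbors in a dependency graph sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{enumerate}
We also record two consequences of orthogonality. If $T,T'\sim\nu^s$ are independent and $x\in\F^V$, then
\begin{equation}\label{eq:orth}
\E_{\xi\in\F^P}|\hat\nu(x+\xi)|^{2s}\le \E_{\xi\in\F^P}|\hat\nu(\xi)|^{2s}=\PP[A_P\one_T=A_P\one_{T'}].
\end{equation}
Indeed, the left side equals $\E\big[\ind(A_P\one_T=A_P\one_{T'})\,e_q(\ip{x}{\one_T-\one_{T'}})\big]$.

\subsection{Key technical lemmas}

We prove Theorem~\ref{thm:core} by contradiction. \emph{Until the end of Section~\ref{sec:core}, we assume that $G$ has no acceptable set.} Lemmas~\ref{lem:sparse} and~\ref{lem:tower} do not use this assumption. The lemmas below are proved in the next subsection.

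The assumption rules out large pieces of low rank, and this forces cancellation in quadratic character sums.

\begin{lemma}\label{lem:rank}
If $|U|\ge 4qm$, then every $U\times U$ matrix that agrees with $A$ off the diagonal has rank greater than $|U|/(4q^2)$.
\end{lemma}

\begin{lemma}\label{lem:cancel}
There is $c_1=c_1(q)>0$ with the following property. Fix $0<p\le1/2$, let $|U|\ge m^{3/2}$, and let $S$ contain each vertex of $U$ independently with probability $p$. For all $a\in\F\setminus\{0\}$ and all linear forms $\lambda$,
\[\big|\E\, e_q\big(a\ip{\one_S}{\one_S}+\lambda(\one_S)\big)\big|\le e^{-c_1p|U|}.\]
\end{lemma}

The next lemma bounds the linear character sums that we shall meet.

\begin{lemma}\label{lem:sparse}
Let $0<p\le1/2$ depend only on $q$, let $|P|\le e^w$, and let $S$ contain each vertex of $P$ independently with probability $p$. For $z\in\F^V$ put
\[\beta(z)=\max_{\alpha\in\F^P}\big|\E_S\big[\ind(\supp\alpha\subseteq S)\,e_q(\ip{\alpha+z}{\one_S})\big]\big|.\]
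If $z$ is random and $A_Pz$ takes no value with probability more than $e^{-a}$, then $\E\beta(z)\le2e^{-ca/w}$.
\end{lemma}

Now let $\Omega$ be a finite set with a symmetric coloring $\Omega\times\Omega\to\F$. A \emph{tower} of depth $d$ and type $(a_1,\dots,a_d)$ is a tuple of elements of $\Omega$, indexed by $[q]^d$, in which two entries have color $a_i$ whenever their indices first differ in coordinate $i$. We always require $a_i\ne a_{i+1}$ for $i<d$. Given $\delta=\delta(n)\le1/2$, call a proportion or a density \emph{substantial} if it is at least $\delta^{O(1)}$.

\begin{lemma}\label{lem:tower}
\begin{enumerate}[(a)]
\item Suppose that for every $b\in\F$ and every subset of $\Omega$ of substantial density, a substantial proportion of its pairs have color other than $b$. Then in every such subset, a substantial proportion of the $q^3$-tuples are towers of depth $3$.
\item For all $\sigma,\rho\in\F$, a tower of depth $3$ has a nonempty subtuple of length $\sigma\pmod q$ in which the colors from each entry to the others sum to $\rho$. Its index set depends only on $\sigma$, $\rho$ and the type.
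\end{enumerate}
\end{lemma}

We apply this to families of tuples, colored by $\ip{\one_T}{\one_{T'}}$. Call $\T\subseteq V^k$ \emph{$d$-dense} if $|\T|\ge(e^{-d}n)^k$.

\begin{lemma}\label{lem:mono}
Let $1\le k\le\kappa$ and $w\le d\le\ell^{0.99}$, and let $\T\subseteq V^k$ be $d$-dense. For every $b\in\F$, at least an $e^{-320d}$ proportion of the pairs $(T,T')\in\T^2$ satisfy $\ip{\one_T}{\one_{T'}}\ne b$.
\end{lemma}

A \emph{$\rho$-bundle} in $\T$ is a sequence $B=(T^1,\dots,T^x)$ of members of $\T$ such that $x\le q^3$, $x\equiv1\pmod q$, all $xk$ entries are distinct, and $\ip{\one_{T^i}}{\one_B}=\rho$ for every $i$. Here $\one_B=\sum_i\one_{T^i}$.

\begin{lemma}\label{lem:bundle}
Let $1\le k\le\kappa$ and $w\le d\le\ell^{0.96}$, and let $\T\subseteq V^k$ be $d$-dense. Suppose that the $2k$ entries of two independent uniform members of $\T$ are distinct with probability at least $1-\exp(-d\ell^{0.01})$. Then for every $\rho\in\F$ there is a distribution $\pi$ on $\rho$-bundles of some fixed length $x$ such that
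\begin{enumerate}[(i)]
\item $\pi(B)\le e^{O(d)}|\T|^{-x}$ for every $B$;
\item each member of $\T$ occurs in $B\sim\pi$ with probability $O(1/|\T|)$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of key lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Suppose that such a matrix $R$ has rank $d\le|U|/(4q^2)$. Some $|U|/q$ vertices share a diagonal entry $a$. Append a coordinate $1$ to each of their columns, and take a maximal set $S$ of these vertices whose extended columns sum to zero. By (T1), $|S|\ge|U|/q-(q-1)(d+1)\ge m$. Moreover $q$ divides $|S|$ and all degrees in $G[S]$ are $-a$, so $S$ is acceptable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
Form $U'$ by keeping each vertex of $U$ with probability $2p$, and let $S$ be a uniform subset of $U'$. Except with probability $e^{-p|U|/4}$ we have $|U'|\ge p|U|$. Fix such a $U'$, and choose disjoint $I,J\subseteq U'$ of maximum size with $A[I,J]$ invertible. By maximality, $A(u,v)=A[u,J]A[I,J]^{-1}A[I,v]$ for all distinct $u,v\in U'\setminus(I\cup J)$. Lemma~\ref{lem:rank} therefore gives $|I|\ge|U'|/(8q^2)$.

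Condition on $S$ outside $I\cup J$. The expectation becomes $\E f(x)g(y)e_q(2a\,x^{\mathsf T}A[I,J]y)$, where $x,y$ are uniform $0/1$ vectors and $|f|=|g|=1$. By Cauchy--Schwarz, its squared modulus is at most
\[\E_{x,x'}\cos(\pi/q)^{|A[J,I](x-x')|}.\]
For fixed $x'$ the $2^{|I|}$ vectors $A[J,I](x-x')$ are distinct, so all but $2^{|I|/2}$ of them have at least $c|I|$ nonzero entries. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $d(z)$ be the minimum over $\alpha$ of $|\supp\alpha\cup\supp A_P(\alpha+z)|$. The expectation over $S$ factors over $P$, and each vertex in this union contributes a factor of modulus at most $e^{-c}$. Hence $\beta(z)\le e^{-cd(z)}$. The vector $A_Pz$ is determined by $\alpha$ and $A_P(\alpha+z)$, so it has at most $(q^2|P|+1)^d\le e^{2wd}$ possible values when $d(z)\le d$. Taking $d=\lfloor a/(4w)\rfloor$ gives $\E\beta(z)\le e^{-a/2}+e^{-c(d+1)}$.
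\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tower}]
(a) We use dependent random choice (see \cite{FS}). We show by induction on $d$ that for every $b$, in every subset of substantial density, a substantial proportion of the $q^d$-tuples are towers whose first color is not $b$. Depth $0$ is trivial.

Given such a subset, choose a color $a\ne b$ that occurs on a substantial proportion of its pairs. A substantial proportion of the elements have substantial $a$-neighborhoods, and the induction hypothesis applies in each of these. By double counting, a substantial proportion of the $q^{d-1}$-tuples are towers with first color other than $a$ whose common $a$-neighborhood is substantial. Choose one of them, pass to that neighborhood, and repeat, $q^{d+1}$ times in all. Some $q$ of the steps use the same color $a$ and towers of the same type, and these $q$ towers form a tower of depth $d$. Each step had a substantial proportion of choices, so a substantial proportion of all $q^d$-tuples arise in this way.

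(b) Use the index set $[y_1]\times[y_2]\times[y_3]$, and put $Y_0=y_1y_2y_3$, $Y_1=y_2y_3$, $Y_2=y_3$. The colors at each entry sum to
\[a_1Y_0+(a_2-a_1)Y_1+(a_3-a_2)Y_2-a_3.\]
We may give $Y_0$ any residue and $Y_1,Y_2$ any nonzero residues. Since $q\ge3$, every element of $\F$ is a sum of two nonzero elements, so every value $\rho$ is attained with $Y_0\equiv\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Put $R=e^{4d}$ and $\eta=R^{-20}$. A \emph{fan} consists of sets $Y,Z\subseteq V$ with $|Y|\ge n/(2R)$ and $|Z|\le R$, together with members $T_u$ $(u\in Y)$ such that $\one_{T_u}-\mathbf e_u$ is supported on $Z$.

We first show that any half of $\T$ contains a fan. View its members as subsets of $[k]\times V$, and let $D$ be a maximal set contained in at least an $(e^{2d}/n)^{|D|}$ proportion of them. By density, $|D|<k$. By maximality, the sets $T\setminus D$ with $T\supseteq D$ satisfy (T5) with $p=e^{2d}/n$. So if we add random elements to $D$ one at a time, then with probability at least $1/2$ a member is completed within $R/2-k$ steps. Hence there is an initial segment after which a $1/R$ proportion of the remaining elements would each complete a first member. The vertices of these elements form $Y$, and the vertices of $D$ and of the segment form $Z$.

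Call a pair \emph{bad} if $\ip{\one_T}{\one_{T'}}\ne b$, and suppose that the proportion of bad pairs is less than $\eta^4$. Discard the members that are bad with more than an $\eta^3$ proportion of $\T$. They form at most an $\eta$ proportion. Now choose $4R$ fans in turn. After choosing each fan, discard the members that are bad with $T_u$ for more than $\eta|Y|$ of the vertices $u\in Y$. They form at most an $\eta^2$ proportion, so half of $\T$ always remains.

By Cauchy--Schwarz, two of the fans have $|Y\cap Y'|\ge n/(8R^2)$. At most $\eta n^2$ of the pairs $(T_u,T'_v)$ are bad. A random choice therefore gives $U\subseteq Y\cap Y'$ of size $R^2$ with $\ip{\one_{T_u}}{\one_{T'_v}}=b$ for all distinct $u,v\in U$. For these pairs,
\[A(u,v)=b-\ip{\one_{T_u}-\mathbf e_u}{\one_{T'_v}}-\ip{\mathbf e_u}{\one_{T'_v}-\mathbf e_v}.\]
The right side is a matrix of rank at most $2R+1$, contrary to Lemma~\ref{lem:rank}.
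\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bundle}]
Take any half of $\T$, and within it a subfamily of size at least $|\T|/(2q)$ on which $\ip{\one_T}{\one_T}$ has a constant value $a_0$. By Lemma~\ref{lem:mono}, we may apply Lemma~\ref{lem:tower}(a) to it with $\delta=e^{-d}$. Thus an $e^{-O(d)}$ proportion of its $q^3$-tuples are towers of one type. This remains true after we discard those with a repeated vertex. Choose one uniformly and apply Lemma~\ref{lem:tower}(b) with length $1$ and sum $\rho-a_0$. We obtain a distribution on $\rho$-bundles in the given half that satisfies (i).

The distributions on $\rho$-bundles of all lengths that satisfy (i), with this implicit constant, form a compact convex set. If $g$ is a probability vector on $\T$, then $g(T)\le2/|\T|$ on half of $\T$. So some distribution in the set has $\sum_Tg(T)\PP[T\in B]\le2q^3/|\T|$. By the minimax theorem, a single one has $\PP[T\in B]\le2q^3/|\T|$ for all $T$. Condition it on the most likely length.
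\end{proof}

\section{Sums of rows}\label{sec:sums}

For a distribution $\nu$ on $V$ and a sequence $P$ of vertices, write
\[h_\nu(s,P)=H(A_P\one_T),\qquad h_\nu(s,u\mid P)=H\big((A\one_T)(u)\mid A_P\one_T\big),\qquad\text{where } T\sim\nu^s.\]
The function $h_\nu(s,P)$ is nondecreasing in $s$, and monotone and subadditive in $P$. The aim of this section is to improve the trivial bound $h_\nu(k,W)\le\ell k$.

\begin{proposition}\label{prop:entropy}
Let $X_0,W\subseteq V$ with $|X_0|\ge n/4$ and $|W|\le e^{w/2}$, and let $m^3\le k\le\kappa$. There is $X\subseteq X_0$ with $|X|\ge n\exp(-\ell^{0.1})$ such that $h_\nu(k,W)\le\ell^{3/4}k$ for every distribution $\nu$ on $X$.
\end{proposition}

\subsection{Sums of rows are never nearly uniform}

\begin{lemma}\label{lem:uniform}
Let $\nu$ be uniform on a set $X$ with $|X|\ge n^{1/2}$. Let $P$ be a sequence of $M$ vertices, where $m^2\le M\le e^w$, and let $s=\lfloor M/w^6\rfloor$. Then
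$\sum_{\xi\in\F^P}|\hat\nu(\xi)|^{2s}>\exp(M/w^4)$.
\end{lemma}

\begin{proof}
Put $K=M/w^4$ and suppose that the sum is at most $e^K$. We first shrink $P$ so that all nonzero Fourier coefficients are small, and then construct an acceptable set.

Keep each term of $P$ with probability $e^{-3}$. The expected contribution of the surviving $\xi$ with $|\xi|\ge K$ is at most $e^{-2K}$. So we may pass to a subsequence of length at least $M/30$ on which this contribution is at most $e^{-K}$. In particular, $|\hat\nu(\xi)|<1/2$ when $|\xi|\ge K$.

Let $\mathrm{wt}(\xi)=1-\max_a\PP_{v\sim\nu}[(A\xi)(v)=a]$. This function is subadditive, and
\[1-2\,\mathrm{wt}(\xi)\le|\hat\nu(\xi)|\le1-c\,\mathrm{wt}(\xi).\]
Call $\xi$ \emph{light} if $|\xi|<K$ and $\mathrm{wt}(\xi)\le|\xi|/(8K)$. The sum of two light vectors with disjoint supports has $|\hat\nu|\ge1/2$. Its support therefore has size less than $K$, and it is light. Delete the support of a light vector with $|\xi|$ maximum, and call what remains $P$ again. Now $|P|\ge M/40$ and no nonzero vector is light. In particular, the terms of $P$ are distinct. With $j=2\lceil M/w^2\rceil$ we get
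\[\sum_{\xi\ne0}|\hat\nu(\xi)|^j\le e^{-K}+(1+qe^{-cw^2})^M-1=o(1),\qquad \E_\xi|\hat\nu(\xi)|^{2s}\le e^Kq^{-|P|}\le e^{-M/50}.\]

Let $k=qj$. Choose $k$ disjoint random subsets of $X\setminus P$ of size $n^{1/3}$, and let $\nu_1,\dots,\nu_k$ be uniform on them. By Chernoff's bounds we may assume that $|\hat\nu_i(\xi)-\hat\nu(\xi)|\le n^{-1/10}$ for all $i$ and all $\xi\in\F^P$. Then $|\hat\nu_i|\le\max\{(1+n^{-1/20})|\hat\nu|,\,2n^{-1/20}\}$. Since $j=n^{o(1)}$ and $s\ell/M\to\infty$, it follows that
\begin{equation}\label{eq:nui}
\sum_{\xi\ne0}|\hat\nu_i(\xi)|^j=o(1),\qquad \E_\xi|\hat\nu_i(\xi)|^{2s}\le e^{-M/60}.
\end{equation}

Fix $p>0$ with $qp\le\min\{c_1,1\}/2$. Let $S$ contain each vertex of $P$ with probability $p$, and let $T\sim\nu_1\times\dots\times\nu_k$ independently. By orthogonality,
\[\E\big[q^{|S|+k}\,\ind(\text{all degrees in $G[S\cup T]$ are }r)\big]=\sum_{y\in\F^k}\Psi(y),\]
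where
\[\Psi(y)=\sum_{\alpha\in\F^P}\E\Big[\ind(\supp\alpha\subseteq S)\,e_q\Big(\ip{\alpha+y_T}{\one_S+\one_T}-r\sum\alpha_u-r\sum y_i\Big)\Big].\]
Averaging over $T$, and using H\"older's inequality and \eqref{eq:nui}, we find $\Psi(0)=1+o(1)$. We show that the other terms sum to $o(1)$. Then some $S\cup T$ is acceptable, a contradiction. Each $y\ne0$ takes a constant value $a$ on some set $J$ of $j$ positions. Condition on the entries of $T$ outside $J$.

\emph{Case $a=0$.} Now $y_T$ is fixed. Averaging over the entries in $J$ and over $S$ bounds the conditional value by
\[\beta(y_T)\sum_\alpha\prod_{i\in J}|\hat\nu_i(\alpha+y_T)|\le2\beta(y_T),\]
where we used H\"older's inequality, \eqref{eq:orth} and \eqref{eq:nui}. If $|y|=t$, then for every $b$,
\[\PP[A_Py_T=b]\le\max_i\E_\xi|\hat\nu_i(\xi)|^t\le\exp\Big(-\frac M{60}\min\Big\{1,\frac t{2s}\Big\}\Big).\]
Lemma~\ref{lem:sparse} gives $|\Psi(y)|\le4\exp(-c\min\{tw^5,M/w\})$. There are at most $e^{2wt}$ vectors $y$ with $|y|=t$, and $q^k=e^{O(M/w^2)}$ vectors in all. So these terms sum to $o(1)$.

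\emph{Case $a\ne0$.} Substitute $\gamma=\alpha+a\one_S$, which is again an arbitrary vector supported on $S$. Since $A$ is symmetric, the terms $-a\ip{\one_S}{\one_{T_J}}$ and $a\ip{\one_{T_J}}{\one_S}$ cancel. The conditional value is thus $\sum_\gamma F_1(\gamma)F_2(\gamma)$, where, up to factors of modulus one,
\begin{align*}
F_1(\gamma)&=\E\big[g(T_J)\,e_q(\ip\gamma{\one_{T_J}})\big],\\
F_2(\gamma)&=\E\big[\ind(\supp\gamma\subseteq S)\,e_q(-a\ip{\one_S}{\one_S}+\lambda_\gamma(\one_S))\big].
\end{align*}
Here $|g|=1$, $g$ does not depend on $\gamma$, and each $\lambda_\gamma$ is linear. By \eqref{eq:nui}, $A_P\one_{T_J}$ takes each value with probability at most $2q^{-|P|}$. Parseval's identity then gives $\sum|F_1(\gamma)|^2\le2$. We always have $|F_2(\gamma)|\le p^{|\gamma|}$. When $|\gamma|\le|P|/2$, Lemma~\ref{lem:cancel} applied to $P\setminus\supp\gamma$ gives a further factor $e^{-c_1p|P|/2}$. Hence
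\[\sum_\gamma|F_2(\gamma)|^2\le e^{(qp^2-c_1p)|P|}+(qp)^{|P|}\le e^{-cM}.\]
By Cauchy--Schwarz, $|\Psi(y)|\le e^{-cM}$, and these terms also sum to $o(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:entropy}}

We first turn Lemma~\ref{lem:uniform} into a small loss of Shannon entropy. The proof uses the familiar fact that conditioning on some entries of an exchangeable sequence makes the next ones nearly independent; see \cite{Austin} for related results.

\begin{lemma}\label{lem:shannon}
Let $|X|\ge n^{1/2}$, let $\mu$ be a distribution on $V$, let $m^2\le M\le e^w$, and put $s_1=M/(w^6\ell^{2/3})$. There are a distribution $\nu$ on $X$ with $H(\nu)\ge\log|X|-w^{18}$, a sequence $P$ of $w^{11}M$ vertices, and a set $Y$ with $\mu(Y)\ge w^{-11}$, such that
\[h_\nu(s_1,u\mid P)\le\log q-w^{-11}\quad\text{for all }u\in Y.\]
\end{lemma}

\begin{proof}
Let $s=\lfloor M/w^6\rfloor$. For $T,T'\in X^s$, let $\theta(T,T')$ be the $\mu$-measure of the set where $A\one_T$ and $A\one_{T'}$ agree. Averaging Lemma~\ref{lem:uniform} over $P\sim\mu^M$ and using \eqref{eq:orth} gives $\E(q\theta)^M>\exp(M/w^4)$. So for some $T'$, the tuples $T$ with $q\theta(T,T')\ge1+w^{-5}$ have density at least $q^{-M}$ in $X^s$.

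Let $T=(v_1,\dots,v_s)$ be uniform among these tuples. It is exchangeable, and $s\log|X|-H(T)\le M\log q$. By Pinsker's and Jensen's inequalities, the average of $H((A\one_T)(u))$ over $u\sim\mu$ is at most $\log q-cw^{-10}$. Put $M'=w^{11}M$, and let $P\sim\mu^{M'}$ be independent of $T$. Then
\[H(A_P\one_T\mid P)\le M'\log q-cwM.\]

The numbers $d_i=\log|X|-H(v_i\mid v_1,\dots,v_{i-1})$ are nonnegative and nondecreasing, with sum at most $M\log q$. Thus $d_i=O(w^6)$ for $i\le s/2$, and on some interval $I\subseteq[s/2]$ of length $s_1$ they vary by $O(w^6\ell^{-2/3})$. Let $Z$ be the sequence of entries before $I$. Given $Z$, the entries in $I$ have a common distribution $\nu_Z$.

The mutual information of $T_I$ and the other entries is at most $M\log q$. Given the other entries and $P$, the sum $A_P\one_T$ determines $A_P\one_{T_I}$. Therefore
\[H(A_P\one_{T_I}\mid Z,P)\le H(A_P\one_T\mid P)+M\log q.\]
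The expected relative entropy of $T_I$ given $Z$ from $\nu_Z^{s_1}$ is $\sum_{i\in I}(d_i-d_{\min I})=O(s_1w^6\ell^{-2/3})$. By (T3), we can couple $T_I$ with a sample from $\nu_Z^{s_1}$ that differs from it in $O(s_1w^3\ell^{-1/3})$ places on average. Describing these places and the new entries takes entropy at most $s_1+O(s_1w^3\ell^{2/3})\le M$. Altogether,
\[\E_{Z,P}\,h_{\nu_Z}(s_1,P)\le M'(\log q-cw^{-10}).\]

With probability at least $cw^{-10}$, the same bound holds conditionally on $Z$, with a smaller $c$. Also $\log|X|-H(\nu_Z)$ has mean $O(w^6)$, so it exceeds $w^{18}$ with probability $O(w^{-12})$. Fix $\nu=\nu_Z$ satisfying both bounds. By the chain rule,
\[\E_{P}\E_{u\sim\mu}\,h_\nu(s_1,u\mid P)\le\frac1{M'}\E_P\,h_\nu(s_1,P)\le\log q-cw^{-10}.\]
Fix $P$ attaining this bound. Averaging over $u$ gives the set $Y$.
\end{proof}

The next lemma amplifies such a loss. Its second part also makes entropy bounds survive later restrictions of the set of rows.

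\begin{lemma}\label{lem:tools}
\begin{enumerate}[(a)]
\item If $s'\le s\le e^w$ and $h_\nu(s,u\mid P)\le\log q-w^{-11}$, then $h_\nu(s',u\mid P)\le w^2s'/s$.
\item Let $\nu$ be a distribution on $X$ with $H(\nu)\ge\log|X|-\Delta$, and let $P$ be a random sequence with $\E_Ph_\nu(s,P)\le h$. There is $X'\subseteq X$ with $\log|X'|\ge\log|X|-2\Delta-2$ such that $\E_Ph_{\nu'}(s,P)\le3h$ for every distribution $\nu'$ on $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split $T$ into $t=\lfloor s/s'\rfloor$ pieces $T^i$ of length $s'$ and a remainder. Condition on the remainder and on all the vectors $A_P\one_{T^i}$. This can only reduce the entropy of $(A\one_T)(u)$. Let $b_i(a)=\E[e_q(a(A\one_{T^i})(u))\mid A_P\one_{T^i}]$. Relative entropy is at most the $\chi^2$-divergence, so independence gives
\[\sum_{a\ne0}\big(\E|b_1(a)|^2\big)^t\ge w^{-11}.\]
Hence $1-\E|b_1(a)|^2=O((\log w)/t)$ for some $a\ne0$. So $(A\one_{T^1})(u)$ can be guessed from $A_P\one_{T^1}$ with error probability $O((\log w)/t)$. Fano's inequality and $\log t\le w$ finish the proof.

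(b) For fixed $P$ put $\phi(v)=A_P\mathbf e_v$, and let $B$ be the sum of $\phi$ over $s-1$ independent samples from $\nu$. Let $D(v)$ be the relative entropy of the law of $B+\phi(v)$ from the law of a sum over $s$ samples, averaged over $P$. By (T4), $h_\nu(s,P)$ is concave in $s$, so
\[\E_{v\sim\nu}D(v)=\E_P[h_\nu(s,P)-h_\nu(s-1,P)]\le h/s.\]
Let $X'=\{v\in X:D(v)\le2h/s\}$. Then $\nu(X')\ge1/2$, and so $H(\nu)\le\log2+\frac12\log|X'|+\frac12\log|X|$. This is the required bound on $|X'|$.

Let $v\sim\nu'$ be independent of $B$. The difference $H(B+\phi(v))-H(B)$ is the mutual information of $v$ and $B+\phi(v)$, so its average over $P$ is at most $\E_{\nu'}D(v)\le2h/s$. Adding $s$ such samples to $B$ and using (T4), we get $\E_Ph_{\nu'}(s,P)\le\E_PH(B)+2h\le3h$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $|X|\ge n^{0.6}$, let $\mu$ be a distribution on $V$, and let $m^3\le L\le e^w$ and $s\le L/\ell^{0.7}$. There is $X'\subseteq X$ with $\log|X'|\ge\log|X|-w^{31}$ such that $\E_{P\sim\mu^L}h_\nu(s,P)\le L/w^2$ for every distribution $\nu$ on $X'$.
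\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shannon} with $M=L/w^{27}$, obtaining $\nu$, $P_0$ and $Y$. Since $s/s_1\le w^{-30}$, Lemma~\ref{lem:tools}(a) gives $h_\nu(s,u\mid P_0)\le w^{-28}$ for $u\in Y$. Thus every sequence $P$ of $L$ vertices of $Y$ has
\[h_\nu(s,P)\le|P_0|\log q+Lw^{-28}=O(Lw^{-16}).\]
Apply Lemma~\ref{lem:tools}(b), with $P$ drawn from $\mu$ conditioned on $Y$. We lose at most $2w^{18}+2$ in $\log|X|$, and every distribution on the new set has expected entropy at most $Lw^{-15}$ on such a $P$.

Repeat this with the new set of rows and with $\mu$ conditioned on the complement of the sets $Y$ found so far. After at most $w^{12}$ rounds the uncovered set has measure at most $e^{-w}$. Split $P\sim\mu^L$ according to the sets $Y$. Subadditivity bounds the expected entropy by $Lw^{-3}+Le^{-w}\log q\le L/w^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
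We claim that for $|X|\ge n^{0.9}$ and nonempty $U\subseteq W$, there are $X'\subseteq X$ with $\log|X'|\ge\log|X|-w^{33}$ and $Y\subseteq U$ with $|Y|\ge|U|/2$, such that $h_\nu(k,Y)\le w^4\ell^{0.7}k$ for every $\nu$ on $X'$. At most $w$ applications cover $W$, and the proposition then follows by subadditivity.

To prove the claim, let $\mu$ be uniform on $U$. For $0\le i\le i_0=\lfloor w\rfloor$ put $s_i=2^ik$ and $L_i=\ell^{0.7}s_i$. Then $L_{i_0}$ lies between $|W|$ and $e^w$. Apply Lemma~\ref{lem:scale} to each pair $(L_i,s_i)$ in turn, and let $\nu$ be uniform on the final set. All the conclusions hold for this one $\nu$.

We define sets $U=Y_0\supseteq Y_1\supseteq\cdots$. Suppose that $|Y_i|\ge|U|/2$. A sample from $\mu^{L_i}$ has at least $L_i/4$ terms in $Y_i$ with probability at least $1/3$. So a random sequence $P$ of $L_i/4$ vertices of $Y_i$ has $\E h_\nu(s_i,P)\le3L_i/w^2$. By the chain rule, for some such sequence $P_i$ the average of $h_\nu(s_i,u\mid P_i)$ over $u\in Y_i$ is $O(w^{-2})$. Put
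\[Y_{i+1}=\{u\in Y_i:h_\nu(s_i,u\mid P_i)\le1\}.\]
Then $|Y_{i+1}|\ge(1-O(w^{-2}))|Y_i|$, so all these sets, including $Y=Y_{i_0+1}$, have size at least $|U|/2$.

By Lemma~\ref{lem:tools}(a), $h_\nu(k,u\mid P_i)\le w^22^{-i}$ for $u\in Y_{i+1}$. Reveal the sum of $k$ rows on $P_0,P_1,\dots,P_{i_0}$ and $Y$, in this order. The first step has entropy $O(L_0)$, and each later step has entropy at most $2w^2L_0$. Hence $h_\nu(k,Y)=O(w^3\ell^{0.7}k)$. Lemma~\ref{lem:tools}(b) now proves the claim.
\end{proof}

\section{Large induced subgraphs}\label{sec:large}

\subsection{Families of interchangeable tuples}

Put $k_0=q^3$ and $k_t=\lceil(1+1/q)k_{t-1}\rceil$, and let $\tau=O(\log m)$ be the first index with $k_\tau\ge m^3$. Note that
\begin{equation}\label{eq:kt}
(1-1/q)(k_t+1)\le k_{t-1}.
\end{equation}
Let $M_t=\kappa^{20(t+1)}$. Choose sets $\emptyset=W_{-1}\subseteq W_0\subseteq\dots\subseteq W_\tau\subseteq V$ with $|W_t|\le M_t$ such that, for $t\ge0$ and all tuples $T,T'$ of length at most $\kappa$,
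\begin{equation}\label{eq:net}
A_{W_t}\one_T=A_{W_t}\one_{T'}\quad\Longrightarrow\quad|A\one_T-A\one_{T'}|\le\kappa^4n/M_t.
\end{equation}
Adding $M_t/2$ random vertices to $W_{t-1}$ achieves this, by a union bound over the $e^{O(\kappa\ell)}$ pairs of tuples. We have $\log M_\tau=O(\log^2m)\le w/2$.

The \emph{$t$-fiber} of $T\in X^k$ is the family of all $T'\in X^k$ with $A_{W_t}\one_{T'}=A_{W_t}\one_T$. We want fibers on which no other linear combination of the rows is concentrated. For $y\in\F^k$, let $\|y\|$ be the Hamming distance from $y$ to the nearest constant vector.

\begin{definition}
A family $\T\subseteq V^k$ is \emph{$0$-good} if $k=1$ and it is $\ell^{0.95}$-dense. For $t\ge1$, it is \emph{$t$-good} if it is $\ell^{0.8}$-dense and, for every nonconstant $y\in\F^k$ and every $b$,
\[\PP_{T\in\T}[A_{W_{t-1}}y_T=b]\le\exp(-\ell^{0.85}-\ell^{1/2}\|y\|).\]
\end{definition}

For $t=0$ put $k=1$ and $J=\{0\}$. For $t\ge1$ put $k=k_t+1$ and $J=\{0,1,\dots,k\}$. In both cases $|J|\le\kappa$. For $T\in V^k$, let $T^{(0)}=T$, and for $j\ge1$ let $T^{(j)}$ be $T$ with its $j$th entry removed.

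\begin{lemma}\label{lem:fiber}
For some $0\le t\le\tau$ there is a random pair $(X,T)$, with $X\subseteq V\setminus W_\tau$ and $T\in X^k$, such that
\begin{enumerate}[(i)]
\item for each $j\in J$, given $X$ and the $t$-fiber of $T^{(j)}$, the tuple $T^{(j)}$ is uniform in that fiber;
\item each entry of $T$ equals any given vertex with probability at most $\ell/n$;
\item with probability at least $1-\exp(-\ell^{1/2})$, the $t$-fibers of all $T^{(j)}$, $j\in J$, are $t$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that every $X_0\subseteq V\setminus W_\tau$ of size at least $n/4$ contains a set $X$ that, for some $t$, carries an exchangeable $T$ satisfying (i) and (iii). This suffices. Indeed, a probability vector on $V$ is at most $2/n$ on some such $X_0$. By the minimax theorem, there is a mixture of these constructions in which the first entry equals each vertex with probability at most $2/n$. Conditioning on the most likely $t$ then gives (ii).

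Take $X$ from Proposition~\ref{prop:entropy}, applied to $W_\tau$ and $k_\tau$, and let $\nu$ be uniform on $X$. Put
\[b_t(s)=-\log\E_{\xi\in\F^{W_t}}|\hat\nu(\xi)|^{2s}.\]
This is nondecreasing in $s$ and $t$, and $b_t(s)/s$ is nonincreasing in $s$. Once $t$ is chosen, let $p_s$ be the law of $A_{W_t}\one_T$ for $T\sim\nu^s$, so that $\|p_s\|_2^2=e^{-b_t(s)}$. Define a distribution on $X^s$ by
\[\lambda_s(T)=\nu^s(T)\,p_s(A_{W_t}\one_T)/\|p_s\|_2^2.\]
We take $T\sim\lambda_k$, which is exchangeable and satisfies (i). For any $\delta>0$, with $\lambda_s$-probability at least $1-\delta$ the fiber has density at least $\delta e^{-b_t(s)}$ in $X^s$. So if $b_0(1)\le\ell^{0.9}$, then $t=0$ works.

Suppose instead that $b_0(1)>\ell^{0.9}$. Put $\Gamma=\ell^{3/4}$ and $a_t=b_t(k_t)/k_t$. Then $a_0\ge\ell^{0.9}/q^3$. Also $a_\tau\le\Gamma$, since collision entropy is at most Shannon entropy. Hence there is a largest $t\ge1$ with $a_{t-1}\ge a_t+\Gamma$, and it satisfies $a_t\le(\tau+1)\Gamma\le\ell^{0.76}$.

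Let $k'\in\{k-1,k\}$, and let $y\in\F^{k'}$ have $\|y\|=s\ge1$. By \eqref{eq:kt}, $s\le k_{t-1}$. On a fiber, subtracting a constant from $y$ only translates $A_{W_{t-1}}y_T$, so we may assume that $|y|=s$. Choose a fiber according to $\lambda_{k'}$, and take two independent members of it. The probability that they have the same value of $A_{W_{t-1}}y_T$ is
\[e^{b_t(k')}\,\E_{\xi\in\F^{W_t}}\E_{\eta\in\F^{W_{t-1}}}\prod_{i=1}^{k'}|\hat\nu(\xi+y_i\eta)|^2\le\exp\big(b_t(k')-b_t(k'-s)-b_{t-1}(s)\big).\]
Here we applied H\"older's inequality and \eqref{eq:orth} to the $s$ factors that involve $\eta$. Now $b_t(k')-b_t(k'-s)\le sb_t(k')/k'\le sa_t$, while $b_{t-1}(s)\ge\max\{s(a_t+\Gamma),\ell^{0.9}\}$. So the probability is at most $e^{-g_s}$, where
\[g_s=\frac{\Gamma}{a_t+\Gamma}\,b_{t-1}(s)\ge\max\{s\Gamma,\ell^{0.89}\}.\]
By Markov's inequality, except with probability $e^{-g_s/2}$ the collision probability within the fiber is at most $e^{-g_s/2}$. In that case no value has probability above $e^{-g_s/4}$. There are at most $e^{ws}$ vectors with $\|y\|=s$. Taking also $\delta=\exp(-\ell^{0.77})$, we find that the fiber fails to be $t$-good with $\lambda_{k'}$-probability at most $2\delta$.

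This handles $j=0$. For $j\ge1$, let $\mathcal B$ be the set of values $\sigma$ whose fiber in $X^{k-1}$ is not $t$-good. The probability that $A_{W_t}\one_{T^{(j)}}\in\mathcal B$ is
\[\frac1{\|p_k\|_2^2}\sum_{\sigma\in\mathcal B}p_{k-1}(\sigma)\,\E_{v\sim\nu}\,p_k(\sigma+A_{W_t}\mathbf e_v)\le\sqrt{2\delta}\,\frac{\|p_{k-1}\|_2}{\|p_k\|_2}\le\sqrt{2\delta e^{a_t}},\]
by Cauchy--Schwarz. A union bound over $j$ gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}\label{sec:core}

Fix $t$ from Lemma~\ref{lem:fiber}, and put $W=W_{t-1}$, $M=M_{t-1}$ and $N=\kappa^5M\le e^w$. Take $N$ independent copies $(X_i,T_i)$ of the random pair, which we call \emph{blocks}. Write $T_{ij}=T_i^{(j)}$, and let $\T_{ij}$ be its $t$-fiber. With high probability all these fibers are $t$-good.

We shall choose a set $S\subseteq W$ and indices $j_i$ so that the vertices of $S$ have the right degrees when the tuples $T_{ij_i}$ are used. We then replace each $T_{ij_i}$ by a bundle from its fiber, chosen so that the vertices of the bundle have the right degrees too.

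\paragraph{Step 1: limiting interference.}
The \emph{error set} of $T\in\T_{ij}$ consists of the entries of $T$ and the vertices at which $A\one_T$ and $A\one_{T_{ij}}$ differ. By \eqref{eq:net}, it has size at most $2\kappa^{-11}n/N$. Two tuples from different blocks \emph{clash} if the error set of one contains an entry of the other. Two bundles clash if some of their tuples do.

Let $\widetilde T_{ij}$ be independent uniform members of the fibers $\T_{ij}$. Given the blocks, define the \emph{load} of block $i$ as
\[\sum_{i'\ne i}\sum_{j,j'\in J}\Big(\PP[\widetilde T_{ij}\text{ clashes with }\widetilde T_{i'j'}]+\PP[\widetilde T_{ij}\text{ clashes with }T_{i'j'}]\Big).\]
By independence and parts (i) and (ii) of Lemma~\ref{lem:fiber}, the expected load is $O(\ell\kappa^{-8})$. So with high probability at least $N/2$ blocks have load at most $\kappa^{-5}$. Declare these blocks \emph{active}.

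\paragraph{Step 2: finding a well-spanned subspace.}
Call $A_W\mathbf e_v$ the \emph{row} of $v$. A tuple is \emph{inside} a subspace of $\F^W$ if the rows of all its entries lie in that subspace. Put $\Lambda=\kappa^3$ and start with $\HH=\F^W$. Consider the multiset of rows of the entries of the active tuples $T_i$. If it contains $\Lambda$ disjoint bases of $\HH$, stop. Otherwise replace $\HH$ by the subspace given by (T2). Deactivate the blocks for which $T_i$ is no longer inside $\HH$. Then deactivate those for which, for some $j$, less than a $\kappa^{-2}$ proportion of $\T_{ij}$ is inside $\HH$. Repeat.

At most $\Lambda M\le N/8$ blocks are lost for the first reason. To count the others, fix a decreasing chain of subspaces. Call block $i$ \emph{unlucky} if, for some $j$ and some subspace in the chain, $T_{ij}$ is inside it but less than a $\kappa^{-2}$ proportion of $\T_{ij}$ is. For each $j$ it suffices to look at the largest subspace with so small a proportion. So by Lemma~\ref{lem:fiber}(i), a block is unlucky with probability at most $|J|\kappa^{-2}\le1/\kappa$.

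The proper subspaces in the actual chain are spanned by initial segments of a single list of at most $M$ entries of the tuples $T_i$. There are $e^{O(wM)}=e^{o(N)}$ ways to specify the positions of these entries and the segments. Fix one, and condition on the blocks involved. The probability that $N/10$ of the other blocks are unlucky is at most $2^N\kappa^{-N/10}\le e^{-N}$. So with high probability at most $N/10+M\le N/8$ blocks are lost for the second reason.

Fix blocks with all the properties above. At least $N/4$ remain active, and from now on we consider only these. Choose $P\subseteq W$ such that restriction $\HH\to\F^P$ is an isomorphism. Let $\T'_{ij}$ consist of the members of $\T_{ij}$ that are inside $\HH$ and clash with no $T_{i'j'}$, $i'\ne i$. Then
\[|\T'_{ij}|\ge|\T_{ij}|/(2\kappa^2).\]

Lemma~\ref{lem:bundle} applies to $\T'_{ij}$, with $d=2\ell^{0.95}$ if $t=0$ and $d=2\ell^{0.8}$ if $t\ge1$. The condition on repeated entries is immediate for $t=0$. For $t\ge1$ it follows from goodness, with $y$ a unit vector or a difference of two unit vectors. Let $\pi_{ij\rho}$ be the resulting distribution on $\rho$-bundles. Suppose that each block $i$ independently draws $B_i$ from one of its distributions $\pi_{ij\rho}$. By Lemma~\ref{lem:bundle}(ii) and the bound on the loads, for each $i$,
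\begin{equation}\label{eq:clash}
\sum_{i'\ne i}\PP[B_i\text{ clashes with }B_{i'}]=O(\kappa^4\cdot\kappa^{-5})=o(1).
\end{equation}

\paragraph{Step 3: the degrees in $S$.}
Choose a subset $S\subseteq P$ and indices $j_i\in J$ uniformly and independently. Put
\[g=\one_S+\sum_i\one_{T_{ij_i}},\qquad g_i=g-\one_{T_{ij_i}},\]
and give each outcome the weight
\[\Phi=q^{|S|}\,\ind\big((Ag)(u)=r\text{ for all }u\in S\big)=\sum_{\alpha\in\F^P}\ind(\supp\alpha\subseteq S)\,e_q\Big(\ip\alpha g-r\sum\alpha_u\Big).\]

\begin{claim}\label{cl:mix}
For every set $I$ of at most two blocks and every $z\in\F^V$,
\[\sum_{\alpha\in\F^P}\prod_{i\notin I}\big|\E_{j\in J}\,e_q(\ip{\alpha+z}{\one_{T_{ij}}})\big|\le1+o(1).\]
\end{claim}

\begin{proof}
This is trivial if $P$ is empty, so assume $t\ge1$. Removing an entry $v$ from $T_i$ changes the argument of $e_q$ by $-(A(\alpha+z))(v)$. Suppose this is nonzero for $s$ entries. Comparing the corresponding indices with $j=0$, we see that the $i$th factor is at most $\theta^s$, where $\theta=e^{-c/\kappa^2}$. The blocks outside $I$ still contain $\Lambda'=\Lambda-2\kappa$ disjoint bases of $\HH$. For each basis, the map sending $\alpha$ to the values of $A(\alpha+z)$ on the vertices of that basis is a bijection. By H\"older's inequality, the sum is at most
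\[\big(1+(q-1)\theta^{\Lambda'}\big)^{|P|}\le(1+qe^{-c\kappa})^{e^w}=1+o(1).\qedhere\]
\end{proof}

Take $z=0$ and $I=\emptyset$. The term $\alpha=0$ equals $1$, so the other terms sum to $o(1)$. Hence $\E\Phi=1+o(1)$.

\paragraph{Step 4: the degrees in the bundles.}
Call an entry of a bundle \emph{tested} if it is not the first entry of one of its tuples, and let $d(B)$ be the number of tested entries of $B$. A bundle $B$ of block $i$ \emph{fits} if $(A(\one_B+g_i))(v)=r$ for every tested entry $v$.

Let $I$ consist of one or two blocks. Fix $j_i$ and $\rho_i$ for $i\in I$, and let $\pi=\prod_{i\in I}\pi_{ij_i\rho_i}$. Let $\mathcal G$ be the sure event if $|I|=1$, and the event that the two bundles clash if $|I|=2$. Define
\[Z_I=\E_\pi\Big[\ind(\mathcal G)\prod_{i\in I}q^{d(B_i)}\,\ind(B_i\text{ fits})\Big].\]
This is a function of $S$ and of the indices $j_i$, $i\notin I$.

\begin{claim}\label{cl:second}
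$\E\big[\Phi\,(Z_I-\pi(\mathcal G))^2\big]\le\exp(-\ell^{1/3})$.
\end{claim}

\begin{proof}
If $t=0$, no entry is tested and $Z_I=\pi(\mathcal G)$. Let $t\ge1$. Expand the conditions at the tested entries as a sum of characters indexed by vectors $y$. The term $y=0$ gives $\pi(\mathcal G)$. On squaring, we obtain two independent samples $\mathbf B,\mathbf B'$ from $\pi$ and a sum over nonzero $y,y'$.

Put $z=y_{\mathbf B}-y'_{\mathbf B'}\in\F^V$. The corresponding term depends on $S$ and the indices only through $e_q(\ip z{g^*})$, where $g^*=\one_S+\sum_{i\notin I}\one_{T_{ij_i}}$. Expanding $\Phi$ and using Claim~\ref{cl:mix}, we have
\[\big|\E[\Phi\,e_q(\ip z{g^*})]\big|\le2\beta(z),\]
where $\beta$ is as in Lemma~\ref{lem:sparse} with $p=1/2$. So the quantity in the claim is at most $2\sum_{y,y'\ne0}\E_{\mathbf B,\mathbf B'}\beta(z)$.

The pair $(y,y')$ assigns a coefficient vector to each of at most $4q^3$ tuples. Each of these vectors has first coordinate $0$, and they are not all zero. So their largest value $s$ of $\|\cdot\|$ is at least $1$.

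Suppose first that the tuples are independent and uniform in their families $\T'_{ij}$. Choose a tuple attaining $s$ and condition on all the others. The chosen tuple is inside $\HH$, so the restriction to $P$ of any combination of its rows determines that combination. By goodness, $A_Pz$ takes each value with probability at most $2\kappa^2\exp(-\ell^{0.85}-s\ell^{1/2})$. By Lemma~\ref{lem:bundle}(i), passing to the actual distribution costs a factor $\exp(O(\ell^{0.8}))$, which leaves at most $\exp(-s\ell^{1/2})$.

At most $e^{ws}$ pairs $(y,y')$ have a given $s$. Lemma~\ref{lem:sparse} bounds the total by
\[4\sum_{s\ge1}\exp(ws-cs\ell^{1/2}/w)\le\exp(-\ell^{1/3}).\qedhere\]
\end{proof}

There are $e^{O(w)}$ choices of $I$ and $(j_i,\rho_i)_{i\in I}$. Apply Markov's inequality to the distribution weighted by $\Phi$. We can then fix $S$ and all the indices $j_i$ so that $\Phi>0$ and
\begin{equation}\label{eq:Z}
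|Z_I-\pi(\mathcal G)|\le N^{-2}\quad\text{for all $I$ and all }(\rho_i)_{i\in I}.
\end{equation}

\paragraph{Step 5: choosing the bundles.}
Let $k'_i$ be the length of $T_{ij_i}$, and put $\rho_i=rk'_i-\ip{\one_{T_{ij_i}}}{g_i}$. If $T\in\T'_{ij_i}$, then $A\one_T$ agrees with $A\one_{T_{ij_i}}$ on $S\subseteq W_t$ and on all entries of the tuples $T_{i'j_{i'}}$, $i'\ne i$. Thus $\ip{\one_T}{g_i}=\ip{\one_{T_{ij_i}}}{g_i}$. So every tuple $T$ in a $\rho_i$-bundle $B$ satisfies
\[\sum_{v\in T}(A(\one_B+g_i))(v)=\rho_i+\ip{\one_T}{g_i}=rk'_i.\]
If $B$ fits, it follows that $(A(\one_B+g_i))(v)=r$ for \emph{every} entry $v$ of $B$.

For each $i$ independently, draw $B_i$ from $\pi_{ij_i\rho_i}$ conditioned on fitting. This is possible because $Z_{\{i\}}>0$. The probability that $B_i$ and $B_{i'}$ clash is $Z_{\{i,i'\}}/(Z_{\{i\}}Z_{\{i'\}})$. By \eqref{eq:clash} and \eqref{eq:Z}, for each $i$ these probabilities sum to $o(1)$. By (T6), we can choose fitting bundles of which no two clash.

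Let $U$ consist of $S$ and the entries of all these bundles. These vertices are distinct, since the bundles do not clash and avoid $W_\tau$. The length of a bundle is $1\pmod q$, so $A\one_{B_i}$ agrees with $A\one_{T_{ij_i}}$ on $S$ and on every other bundle. Hence $A\one_U$ equals $Ag$ on $S$, and equals $A(\one_{B_i}+g_i)$ on $B_i$. All degrees in $G[U]$ are therefore $r\pmod q$, and $|U|\ge N/4\ge m$. So $U$ is acceptable. This contradiction proves Theorem~\ref{thm:core}.\qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:all}}

For $q=2$ both theorems follow from Gallai's theorem and \cite{FK}, so we continue to assume that $q$ is odd.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A clique on at least $m_0+q$ vertices contains the required subgraph, so suppose there is none. By Tur\'an's theorem, in every set of at least $n^{1/2}$ vertices both edges and non-edges have density at least $\delta=1/(4m_0)$. So Lemma~\ref{lem:tower}(a) applies to $V$ colored by $A$.

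A substantial proportion of the vertices have substantial neighborhoods, and we apply the lemma in each of these. By double counting, a substantial proportion of all $q^3$-tuples are towers with a substantial common neighborhood. Since $\delta=n^{-o(1)}$, some tower has distinct entries and a common neighborhood $V'$ of size at least $n^{1/2}$.

Theorem~\ref{thm:core} gives an acceptable set $S$ in $G[V']$, of size at least $\exp((\ell/2)^{1/5000})\ge m_0$. If its degrees are $r\pmod q$, we are done. Otherwise they are all $\rho\pmod q$ for some $\rho$, and $q$ divides $|S|$. By Lemma~\ref{lem:tower}(b), the tower contains a set $K$ with $|K|\equiv r-\rho$ in which all degrees are $r\pmod q$. Since $K$ is completely joined to $S$, all degrees in $G[S\cup K]$ are $r\pmod q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An independent set has all degrees $0$, so the first assertion follows from Theorem~\ref{thm:all}. For the second, we may assume that $G$ has an independent set $I$ of size at least $m_0$. As in \cite{Scott,Hunter}, take a minimal set $D\subseteq V\setminus I$ in which every vertex of $I$ has a neighbor.

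If $|D|<\sqrt{m_0}$, then some vertex has more than $\sqrt{m_0}$ neighbors in $I$. Deleting fewer than $q$ of them leaves an induced star with all degrees $1\pmod q$, which is large enough.

Otherwise, the first assertion gives $D'\subseteq D$ with all degrees in $G[D']$ divisible by $q$ and
\[|D'|\ge\exp\big((\tfrac12\log m_0)^{10^{-4}}\big)\ge\exp\big((\log n)^{10^{-9}}\big).\]
By minimality, each $u\in D'$ has a neighbor in $I$ that is adjacent to no other vertex of $D$. Adding one such neighbor for each $u\in D'$ gives an induced subgraph with all degrees $1\pmod q$.
\end{proof}

\end{document}
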